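# A short proof of the Borel–Friedman–Morgan theorem on almost commuting triples

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borel, Friedman and Morgan classified the almost commuting triples in a compact simple Lie group, computed their Chern–Simons invariants, and proved Witten's clockwise symmetry conjecture. We give a short proof of all three results, treating all commutator types together. To each triple we attach a number $t\in\mathbb Q/\mathbb Z$, read off from the linear relation among the extended simple coroots. A single lemma on twisted commutators shows that the fibres of $t$ are the components of the moduli space. The opposition involution then gives both the Weyl groups and the clockwise symmetry.

## 1. Introduction

### Notation

Let $G$ be a compact, simply connected, simple Lie group. Write a maximal torus as $T=\mathfrak t/Q$, where $Q$ is the **coroot** lattice. Let $I$ be the set of extended simple roots and $a_0\in I$ the lowest root. The coroots $a^\vee$, $a\in I$, generate $Q$ subject to the single relation
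$$\sum_{a\in I}g_aa^\vee=0,\qquad g_a\in\mathbb Z_{>0},\quad g_{a_0}=1.$$
The dual Coxeter number is $g=\sum g_a$. Normalize the invariant inner product by $|a_0^\vee|^2=2$, and put
$$\ell_a(\xi)=\langle a^\vee,\xi\rangle+\delta_{a,a_0},\qquad\text{so that}\qquad \sum g_a\ell_a=1.$$
The fundamental alcove $A$ is defined by the inequalities $\ell_a\ge0$.

The centre of $G$ acts on $\mathfrak t$ by affine isometries $\phi_c$ preserving $A$. The linear part $w_c$ of $\phi_c$ lies in the Weyl group, and $\exp\phi_c(\xi)=c\exp(w_c\xi)$. This action permutes $I$ and the $\ell_a$, and preserves the $g_a$.

Let $C=(c_{ij})$ be an antisymmetric $3\times3$ matrix of central elements. A *$C$-triple* is a triple $\mathbf x=(x_1,x_2,x_3)\in G^3$ with $x_ix_jx_i^{-1}x_j^{-1}=c_{ij}$. Let $\mathcal T$ be the compact Hausdorff space of conjugacy classes of $C$-triples, and let $\Gamma$ be the group generated by the $c_{ij}$.

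The moves $x_i\mapsto x_ix_j^{\pm1}$ ($i\ne j$) induce homeomorphisms of moduli spaces and preserve centralizers. They act on $(c_{23},c_{31},c_{12})$ by elementary operations. Since $\Gamma$ is cyclic or $(\mathbb Z/2)^2$, we may and do assume
$$c_{23}=1,\qquad\text{and also } c_{13}=1 \text{ if $\Gamma$ is cyclic.}$$
Put $\sigma=w_{c_{12}}$, $\tau=w_{c_{13}}$, and
$$\partial(\lambda,\lambda')=(1-\tau)\lambda-(1-\sigma)\lambda',\qquad \mathcal L=\ker(\partial\colon Q^2\to Q).$$

The letter $O$ denotes a $\Gamma$-orbit in $I$. For any family of numbers $(\mu_a)$ we write $\mu_O=\sum_{a\in O}\mu_a$. A *stable* set is a proper $\Gamma$-invariant subset $J\subset I$. For such a set let
$$\mathfrak z_J=\bigcap_{a\in J}\ker a,\qquad \mathfrak s_J=\{\eta\in\mathfrak z_J:\sigma\eta=\tau\eta=\eta\},$$
and let $\pi_J\colon\mathfrak t\to\mathfrak s_J$ be the orthogonal projection. An integer $k\ge1$ is *admissible* if it divides some $g_O$. In that case the union $J(k)$ of the orbits with $k\nmid g_O$ is stable.

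### The theorems

**Theorem A** ([BFM, Theorem 1.5.1]). *There is a locally constant function $t\colon\mathcal T\to\mathbb Q/\mathbb Z$ whose nonempty fibres $X_t$ are the connected components of $\mathcal T$. Define the order of a triple, or of its component, to be the order of $t$.*

1. *$X_t$ is nonempty if and only if the order $k$ of $t$ is admissible. So there are exactly $\varphi(k)$ components of each admissible order $k$.*

*Fix such a $t$. Put $J=J(k)$, $\mathfrak s=\mathfrak s_J$, $\pi=\pi_J$, $S=\exp\mathfrak s$, $\bar S=\mathfrak s/\pi(Q)$ and $W_S=N_G(S)/Z_G(S)$.*

2. *$S$ is conjugate to a maximal torus of the centralizer of every triple in $X_t$. Moreover*
$$d_t:=\tfrac13\dim X_t+1=\dim S+1=\#\{O: k\mid g_O\},\qquad \sum_t d_t=g.$$

3. *The vector $b_O=\pi(a^\vee)$ depends only on the orbit $O$ of $a$, and vanishes for $O\subset J$. If $\dim S>0$, the other $b_O$ are nonzero and distinct. They span the lattice $\pi(Q)$, and the reflections in the hyperplanes $b_O^\perp$ generate $W_S$.*

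4. *With $W_S$ acting diagonally, $X_t$ is homeomorphic to $(S^3/F)/W_S$, where $F$ is the finite group*
$$F=\exp\big(\pi(Q)\times\pi(\mathcal L)\big)\subset S\times S^2.$$
*If $\Gamma$ is cyclic, then $S^3/F$ is $\bar S\times\bar S\times\bar S$ or $\bar S\times\bar S\times S$. The cases are listed in §6.*

The proviso $\dim S>0$ in (3) is tacit in [BFM].

**Theorem B** ([BFM, Theorems 1.8.1 and 1.8.2]).

1. *The Chern–Simons invariant of $X_t$ relative to $X_0$ is $t$, up to one overall sign fixed by orientation conventions.*
2. *For each component $X_t$, take $d_t$ points of $\mathbb R/\mathbb Z$ centred at $t$ with spacing $1/g$. These sets are disjoint, and their union is a coset of $\frac1g\mathbb Z/\mathbb Z$ in $\frac1{2g}\mathbb Z/\mathbb Z$.*

### Earlier proofs, and what is new

The case of commuting triples ($\Gamma=1$) was treated by Witten [W1] for orthogonal groups, and by Kac–Smilga [KS] and Keurentjes [Ke] independently of [BFM]. Witten [W2, §5] gives a further account of the count $\sum d_t=g$.

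The only complete proof for general $C$ that I know is that of [BFM]. It classifies almost commuting pairs and triples of rank zero. It then develops several folded root systems and the component groups of fixed subgroups of automorphisms. Noncyclic $\Gamma$ is handled by a separate computation in $\mathrm{Spin}(4N)$. Clockwise symmetry is deduced from a bound on the coroot integers and a check on Farey sequences.

What is new here is the proof, which needs none of those steps, together with the uniform formula for $F$. The main change is to define $t$ first, for every $C$, and to classify the triples by it.

Several ingredients are borrowed.

- Putting one element in the alcove and lifting the other two to the universal cover of its centralizer is the method of [KS] and [BFM, §5] for $\Gamma=1$.
- For cyclic $\Gamma$, close relatives of $t$ appear in [BFM, §§8, 11].
- The simple case of Lemma 1(a) is known from the work of Belavin and Drinfeld on elliptic $r$-matrices [BD]. We prove it below.
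- Obtaining reflections from longest elements, as in §5, is a device of Lusztig [L].

### Standard facts

Besides basic facts on roots and reflection groups [Bou], and Chern–Weil theory in §7, we use the following.

**(F1)** Every element of $G$ is conjugate to $\exp\xi$ for a unique $\xi\in A$. The centralizer of $\exp\xi$ is the connected group $H_J\supset T$ with simple roots $J=\{a:\ell_a(\xi)=0\}$. Its universal cover is $\tilde H_J=K_J\times\mathfrak z_J$, with $K_J$ compact and simply connected. The kernel of $\tilde H_J\to H_J$ is $\exp Q\cong Q/Q_J$, where $Q_J=\bigoplus_{a\in J}\mathbb Za^\vee$. See [Bou, Ch. IX].

**(F2)** In a compact connected group, a torus and an element centralizing it lie in a common maximal torus. For a subtorus $S\subset T$, the derived group of $Z_G(S)$ meets $T$ in the torus generated by its coroots, which lies in $\exp(\mathfrak s^\perp)$. See [Bou, Ch. IX].

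**(F3)** An automorphism of a nonzero compact semisimple Lie algebra fixes a nonzero vector [dS, Ch. II].

**(F4)** The following are read from the tables in [Bou, Ch. VI].

- An abelian group of automorphisms of a connected Dynkin diagram is cyclic.
- Only in type A is the extended diagram vertex-transitive.
- The highest short root is a fundamental weight, except in type $A_{p-1}$, where it is $\varpi_1+\varpi_{p-1}$. (In the simply laced case all roots count as short.)

## 2. Twisted commutators

In this section $K$ is any compact simply connected group, with simple roots $J$. Let $\sigma,\tau$ be commuting automorphisms of $K$ preserving the maximal torus and $J$, and let $O$ range over the $\langle\sigma,\tau\rangle$-orbits in $J$. Put
$$D(u,v)=u\,\sigma(v)\,\tau(u)^{-1}v^{-1}.$$
This is the commutator of $U=u\sigma$ and $V=v\tau$ in $K\rtimes\mathbb Z^2$. Conjugation by $h\in K$ sends $(u,v)$ to $(hu\sigma(h)^{-1},\,hv\tau(h)^{-1})$.

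**Lemma 1.** *Let $\zeta=\exp\sum_{a\in J}\zeta_aa^\vee$ be central in $K$, and consider the equation $D(u,v)=\zeta$.*

*(a) If some solution has finite stabilizer in $K$, then no $\zeta_O$ is an integer.*

*(b) If no $\zeta_O$ is an integer, then the solutions form exactly one conjugacy class.*

*Proof.* The moves $(U,V)\mapsto(UV^{\pm1},V)$ and $(U,V)\mapsto(U,VU^{\pm1})$ preserve the commutator and commute with conjugation. So we may change the basis $(\sigma,\tau)$ of $\mathbb Z^2$ by any element of $SL_2(\mathbb Z)$.

*Step 1: $K=SU(p)$, with $\sigma,\tau$ trivial on $J$.* Then $\sigma$ and $\tau$ are conjugations by diagonal matrices. Absorbing these into $u$ and $v$ turns the equation into $uv=\omega vu$, where $\zeta=\omega\cdot1$. The numbers $e^{2\pi i\zeta_a}$ are $\omega,\dots,\omega^{p-1}$. So no $\zeta_a$ is an integer exactly when $\omega$ has order $p$.

Suppose $\omega$ has order $q<p$. A common eigenvector of $v$ and $u^q$ generates an invariant subspace of dimension $q$, so the stabilizer is infinite.

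Suppose $\omega$ has order $p$. The spectrum of $v$ is a coset of $\langle\omega\rangle$, determined by $\det v=1$. The matrix $u$ permutes the eigenlines cyclically, and the scalar $u^p$ is determined by $\det u=1$. So there is exactly one class of solutions, that of the clock and shift matrices.

*Step 2: $K$ simple.* We show that either hypothesis puts us in Step 1.

(b) The highest short root is trivial on $\zeta$. Outside type A it equals some $\varpi_a$. Then $O=\{a\}$ is an orbit with $\zeta_O\in\mathbb Z$, which is excluded. In type $A_{p-1}$, if $\sigma$ or $\tau$ flips the diagram, the two end nodes likewise form an orbit with $\zeta_O\in\mathbb Z$. Only the situation of Step 1 remains.

(a) Here $U$ and $V$ act on the Lie algebra $\mathfrak k$ as commuting automorphisms with no common nonzero fixed vector. By (F4) and a change of basis, we may assume that $\tau$ is trivial on $J$. Then $V$ acts as $\operatorname{Ad}\exp\eta$ for some $\eta$.

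By (F3) applied to $U$, the algebra $\mathfrak k^V$ is abelian. So it is a Cartan subalgebra, and $\eta$ is interior to one of its alcoves. Since $U$ commutes with $V$, all roots are integral on $\eta-U\eta$. The affine map $\xi\mapsto\eta+U(\xi-\eta)$ of $\mathfrak k^V$ therefore preserves that alcove.

Its only fixed point is $\eta$, and each cycle of vertices has a fixed barycentre. So it permutes the vertices in a single cycle. By (F4), $K$ has type A and $U$ rotates the extended diagram. Rotations are induced by the Weyl group, so $U$ is inner and $\sigma$ is trivial on $J$.

*Step 3: the general case.* We induct on the number of simple factors. The problem splits over the $\mathbb Z^2$-orbits of factors, so assume that there is one orbit, with more than one factor.

The stabilizer of a factor lies in a subgroup of prime index $p$. After a change of basis this subgroup is $\langle\sigma^p,\tau\rangle$. Then $K=K_1^p$, with $\tau$ acting componentwise and
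$$\sigma(h_0,\dots,h_{p-1})=(\sigma^p(h_{p-1}),h_0,\dots,h_{p-2}).$$
By conjugation we can arrange $u=(u_0,1,\dots,1)$. The conjugations preserving this form are those by the diagonal copy of $K_1$. Writing $\zeta=(\zeta^{(i)})$, the equation becomes
$$v_{i-1}=\zeta^{(i)}v_i\quad(0<i<p),\qquad u_0\,\sigma^p(v_{p-1})\,\tau(u_0)^{-1}=\zeta^{(0)}v_0.$$
Eliminating $v_0,\dots,v_{p-2}$ leaves the same problem for $(u_0,v_{p-1})$, with data $(K_1,\sigma^p,\tau,\prod_i\zeta^{(i)})$. The conjugacy classes, the stabilizers and the orbit sums $\zeta_O$ are unchanged. ∎

## 3. The invariant

### Linear algebra

Let $J$ be stable. The kernel of $\pi_J$ is spanned by the $a^\vee$ with $a\in J$ and by the differences of coroots in a common orbit. Hence:

$(\ast)$ *The vector $\pi_J(a^\vee)$ depends only on the orbit of $a$, and vanishes for $a\in J$. The vectors attached to the orbits $O\not\subset J$ span $\mathfrak s_J$. Up to scale they satisfy exactly one linear relation, whose coefficients are the $g_O$.*

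This gives the formula for $\dim S$ in Theorem A(2). Since every $g_O$ is positive, it also gives all of A(3) except the statement about $W_S$.

Now let $\mu=\sum_{a\in I}\mu_aa^\vee$ with $\mu_a\in\mathbb Z$. By $(\ast)$, $\pi_J\mu=0$ if and only if there is a rational number $t$ with
$$\mu_O=tg_O\qquad\text{for all }O\not\subset J.\tag{1}$$
Another choice of the integers $\mu_a$ changes $t$ by an integer. Two such vectors $\mu$ give the same $t\bmod\mathbb Z$ if and only if they differ by an element of $Q_J+\partial(Q^2)$. Indeed, in a permutation lattice the image of $\partial$ consists of the vectors whose orbit sums all vanish.

**Lemma 2.** *Assume (1), and write $\mu=\sum_{a\in J}\zeta_aa^\vee+\mu'$ with $\mu'\in\mathfrak z_J$. Then $\zeta=\exp\sum\zeta_aa^\vee$ is central in $K_J$, and*
$$\zeta_O\equiv-tg_O\pmod{\mathbb Z}\qquad\text{for all }O\subset J.$$

*Proof.* Roots are integral on $\mu$, so $\zeta$ is central. The $\Gamma$-average of $\mu'$ is $\pi_J\mu=0$. Put $\zeta_a=0$ for $a\notin J$. By $(\ast)$ for the empty set, $(\mu_O-\zeta_O)_O$ is a multiple of $(g_O)_O$. By (1) the multiple is $t$. ∎

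Let $a\mapsto a^*$ be the opposition involution of $J$, so that the longest element of the Weyl group of $K_J$ sends $a$ to $-a^*$. It commutes with $\Gamma$.

**Corollary 3.** *Let $t$ have admissible order $k$, and let $J\supset J(k)$ be stable. Then $tg_{O^*}\equiv-tg_O\pmod{\mathbb Z}$ for all $O\subset J$.*

*Proof.* Choose integers $\mu_a$ satisfying (1). The longest element fixes the central element $\zeta$, so $\zeta_{a^*}\equiv-\zeta_a\pmod{\mathbb Z}$. Now apply Lemma 2. ∎

### The invariant of a pair

We fix **commuting** representatives $m,n\in N_G(T)$ of $\sigma,\tau$, taking $n=1$ if $\Gamma$ is cyclic. To see that they exist, start with any representatives. These centralize the torus $\exp\mathfrak s_\emptyset$. By (F2), their commutator lies in $\exp(\mathfrak s_\emptyset^\perp)=\exp\partial(\mathfrak t^2)$. Multiplying them on the left by $\exp\eta$ and $\exp\eta'$ multiplies the commutator by $\exp\partial(\eta,\eta')$, so it can be made trivial.

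Let $J$ be stable. Conjugation by $m$ and $n$ induces commuting automorphisms of $H_J$ and $\tilde H_J$, which we again call $\sigma$ and $\tau$. Let
$$\chi_J\colon\tilde H_J=K_J\times\mathfrak z_J\to\mathfrak s_J$$
be the projection. It is a homomorphism invariant under $\sigma$ and $\tau$, and $\chi_J(\exp\eta)=\pi_J\eta$ for $\eta\in\mathfrak t$. Define
$$\mathcal P_J=\{(y,z)\in H_Jm\times H_Jn:\ yz=zy\}.$$

Given $(y,z)\in\mathcal P_J$, choose lifts $u,v\in\tilde H_J$ of $ym^{-1}$ and $zn^{-1}$. Then $D(u,v)$ lifts $[y,z]=1$, so
$$D(u,v)=\exp\mu\quad\text{in }\tilde H_J,\qquad\mu\in Q.\tag{2}$$
Applying $\chi_J$ gives $\pi_J\mu=0$. **We define $t(y,z)\in\mathbb Q/\mathbb Z$ by (1).**

Changing the choices changes $\mu$ by an arbitrary element of $Q_J+\partial(Q^2)$, so $t$ is well defined. It is invariant under $H_J$-conjugation. It is locally constant, because lifts can locally be chosen continuously. It is compatible with the inclusions $\mathcal P_J\subset\mathcal P_{J'}$ for $J\subset J'$, because the same $\mu$ serves for both. By (1), its order is admissible.

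### The invariant of a triple

Conjugate a $C$-triple to the form $(x,y,z)$ with $x=\exp\xi$ and $\xi\in A$. We have $yxy^{-1}=c_{12}^{-1}x$ and $zxz^{-1}=c_{13}^{-1}x$. By (F1), $\xi$ lies in the set $A^\Gamma$ of points fixed by all $\phi_c$, $c\in\Gamma$. For such $\xi$, the elements $m$ and $n$ also conjugate $x$ to $c_{12}^{-1}x$ and $c_{13}^{-1}x$. Hence the $C$-triples of this form are exactly
$$(\exp\xi,y,z),\qquad \xi\in A^\Gamma,\quad (y,z)\in\mathcal P_J,\quad J=\{a:\ell_a(\xi)=0\}.\tag{3}$$

If two such triples are conjugate, they have the same $\xi$ and are conjugate under $H_J$. So $t(y,z)$ defines a function on $\mathcal T$.

The triples (3) form a compact space mapping onto $\mathcal T$, so this map is a quotient map. Under a small change of $\xi$ the set $J$ can only shrink. Therefore $t$ is locally constant on that space, and hence on $\mathcal T$.

## 4. The components

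Fix $t$ of admissible order $k$. From now on $J=J(k)$, and $\mathfrak s,\pi,S$ are as in Theorem A. The torus $S$ is central in $H_J$ and commutes with $m$ and $n$. Fix $\mu\in Q$ satisfying (1).

For a stable set $J'\supset J$, let $\mathcal P_{J'}(t)$ be the set of pairs in $\mathcal P_{J'}$ with invariant $t$. Each such pair has lifts $(u,v)$ satisfying (2) with our fixed $\mu$. Call these lifts *normalized*, and put
$$\delta_{J'}(y,z)=(\chi_{J'}u,\ \chi_{J'}v)\in\mathfrak s_{J'}^2/\pi_{J'}(\mathcal L).$$

This is well defined. Two normalized lifts differ by $(\exp\lambda,\exp\lambda')$, where $\lambda,\lambda'\in Q$ and $\partial(\lambda,\lambda')\in Q_{J'}$. The vector $\partial(\lambda,\lambda')$ has $\Gamma$-average zero, so its orbit sums in the permutation lattice $Q_{J'}$ vanish. It therefore lies in $\partial(Q_{J'}^2)$. Thus $(\lambda,\lambda')\in\mathcal L+Q_{J'}^2$, and $\pi_{J'}$ kills $Q_{J'}$.

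The function $\delta_{J'}$ is invariant under $H_{J'}$-conjugation. On $\mathcal P_J(t)$ we have
$$\delta_{J'}=\pi_{J'}\circ\delta_J.\tag{4}$$

**Proposition 4.** *The map $\delta_J$ is a bijection from the set of $H_J$-conjugacy classes in $\mathcal P_J(t)$ onto $\mathfrak s^2/\pi(\mathcal L)$. Multiplying a pair by $(\exp\eta,\exp\eta')\in S^2$ adds $(\eta,\eta')$ to $\delta_J$.*

*Proof.* The second statement is immediate. For the first, write $\tilde H_J=K_J\times\mathfrak r\times\mathfrak s$, where $\mathfrak r$ is the orthogonal complement of $\mathfrak s$ in $\mathfrak z_J$. We solve (2) up to conjugacy in each factor.

- In $K_J$ there is exactly one class. This follows from Lemmas 2 and 1(b), since $tg_O\notin\mathbb Z$ for $O\subset J(k)$.
- In $\mathfrak r$ there is exactly one class, because the sequence
$$\mathfrak r\xrightarrow{(1-\sigma,\,1-\tau)}\mathfrak r^2\xrightarrow{\ \partial\ }\mathfrak r\to0$$
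is exact. This is clear on each common eigenline in $\mathfrak r\otimes\mathbb C$, since the two eigenvalues are not both $1$.
- In $\mathfrak s$ the equation reads $0=0$, and conjugation is trivial.

So $(\chi_Ju,\chi_Jv)$ identifies the classes of solutions of (2) with $\mathfrak s^2$. This gives surjectivity. If two pairs have the same $\delta_J$, adjust their normalized lifts by $\mathcal L$ so that they have the same image in $\mathfrak s^2$. The lifts are then conjugate, and so are the pairs. ∎

Choose $(y_0,z_0)\in\mathcal P_J(t)$. Let $\xi_0\in A^\Gamma$ be the barycentre of the face of $A$ defined by $J$. Put
$$x_0=\exp\xi_0,\qquad\mathbf x_0=(x_0,y_0,z_0),\qquad R=S^3\,\mathbf x_0.$$
Then $Z_G(x_0)=H_J$. The set $R$ is connected and consists of $C$-triples, so they all have invariant $t$.

**Proposition 5.** *Every $C$-triple with invariant $t$ is conjugate to an element of $R$, and the maximal tori of its centralizer are conjugate to $S$.*

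*Proof.* Let $\mathbf x=(x,y,z)$ be such a triple, and let $S'$ be a maximal torus of its centralizer. By (F2), some maximal torus of $G$ contains $S'$ and $x$. Choose $s\in S'$ so that every root of that torus which is nontrivial on $S'$ is nontrivial on $sx$. Then the connected group $Z_G(sx)$ centralizes $S'$.

The triple $\mathbf x'=(sx,y,z)$ still has invariant $t$, since $S'$ is connected. Its centralizer is $Z_G(\mathbf x)\cap Z_G(S')$, whose identity component is $S'$.

Conjugate so that $\mathbf x'$ has the form (3), with stable set $J'$. The vectors of $\mathfrak k_{J'}\oplus\mathfrak z_{J'}$ fixed by $y$ and $z$ form the Lie algebra of $S'$, which is central in $H_{J'}$. Hence $S'=\exp\mathfrak s_{J'}$, and $y,z$ have no common nonzero fixed vector in $\mathfrak k_{J'}$.

Lemmas 1(a) and 2 now give $tg_O\notin\mathbb Z$ for $O\subset J'$. By (1), $tg_O\in\mathbb Z$ for all other orbits. So $J'=J(k)=J$ and $S'=S$. It follows that $sx\in Sx_0$. By Proposition 4, an element of $H_J$ conjugates $\mathbf x'$ into $R$. This element centralizes $S$, so it also conjugates $\mathbf x$ into $R$. ∎

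Thus $X_t$ is the image of $R$, and so is nonempty and connected. Since $t$ is locally constant, the $X_t$ are the components. This proves A(1) and the first sentence of A(2). Moreover
$$\sum_{t\in\mathbb Q/\mathbb Z}\#\{O:tg_O\in\mathbb Z\}=\sum_Og_O=g.$$
The remaining claim in A(2), that $\dim X_t=3\dim S$, will follow from A(4).

**Remark.** Our order agrees with that of [BFM]. For cyclic $\Gamma$ they use the order of $z$ in $\pi_0Z_G(x,y)$. Here $n=1$, so (2) gives $D(u,v^j)=\exp j\mu$, and hence $t(x,y,z^j)=j\,t(x,y,z)$. Also $t=0$ if and only if $z\in Z_G(x,y)^0$. One direction is local constancy, and the other is Proposition 5 with $(y_0,z_0)=(m,1)$.

For noncyclic $\Gamma$, they single out one of the two components with $J(k)=\emptyset$ as having order $1$. Either one can be our $X_0$, because any pair in $\mathcal P_\emptyset$ can serve as $(m,n)$.

## 5. The Weyl group

Assume $\dim S>0$, since otherwise $X_t$ is a point and $W_S$ is trivial. Let $E=\xi_0+\mathfrak s$. This is the set of points fixed by the $\phi_c$, $c\in\Gamma$, at which $\ell_a=0$ for all $a\in J$. The set $f=E\cap A$ is a simplex. It has one facet for each orbit $O\not\subset J$, with normal vector $b_O$.

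For such an orbit, $J'=J\cup O$ is stable. Let $\hat w_O$ be the longest element of the finite group generated by the reflections in the walls $\ell_a=0$, $a\in J'$. It commutes with the $\phi_c$, $c\in\Gamma$, and it sends $\ell_a$ to $-\ell_{a^*}$ for $a\in J'$.

By Corollary 3, the opposition involution of $J'$ preserves $J$, and hence also $O$. So $\hat w_O$ preserves $E$ and acts on it as the reflection in the facet indexed by $O$. Its linear part $w_O$ acts on $\mathfrak s$ as the reflection $r_O$ in $b_O^\perp$. In particular $r_O\in W_S$.

**Proposition 6.** *The $r_O$ generate $W_S$.*

*Proof.* Let $W'\subset W_S$ be the group they generate. The images of $f$ under the group generated by the $\hat w_O$ cover $E$. Indeed, the orbits of this group are discrete, and a point of an orbit nearest to $\xi_0$ must lie in $f$.

Let $\alpha$ be a root that is nonzero on $\mathfrak s$. Each image of $f$ lies in an alcove, so the hyperplane $E\cap\ker\alpha$ misses its relative interior. This hyperplane is therefore covered by countably many facets of images of $f$, and so is spanned by one of them. Hence $W'$ contains the reflection of $\mathfrak s$ in $\mathfrak s\cap\ker\alpha$.

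The group $W_S$ permutes the hyperplanes $\mathfrak s\cap\ker\alpha$, and we have shown that $W'$ is transitive on their chambers. On the other hand, $W_S$ acts freely on these chambers. Each of them lies in a single closed Weyl chamber of $\mathfrak t$, and distinct points of a closed Weyl chamber are not $G$-conjugate. So $W'=W_S$. ∎

This completes A(3).

## 6. The shape of a component

Let $\mathcal N$ be the group of elements of $N_G(S)$ that conjugate $R$ to itself. An element of $N_G(S)$ lies in $\mathcal N$ as soon as it conjugates one point of $R$ into $R$.

By Proposition 5, $S$ is a maximal torus of the centralizer of every point of $R$. By conjugacy of maximal tori, two points of $R$ that are $G$-conjugate are then $\mathcal N$-conjugate. Since $R$ is compact and $\mathcal T$ is Hausdorff, $X_t\cong R/\mathcal N$.

The group $\mathcal N$ acts on $R\cong S^3$ by affine maps, with linear parts in $W_S$. The subgroup $\mathcal N\cap Z_G(S)$ acts through a group of translations $F\subset S^3$. We compute $F$, and then show that the remaining action is linear.

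### The translations

If $(s_1,s_2,s_3)\in F$, then $s_1$ is a commutator in $Z_G(S)$. By (F2),
$$s_1\in S\cap\exp(\mathfrak s^\perp)=\exp\pi(Q).$$

Conversely, let $s\in\exp\pi(Q)$. We show that $(s,1,1)\in F$. Apply (F2) in the connected group $Z_G(y_0)$ to get a maximal torus $T'$ of $G$ containing $y_0$, $z_0$ and $S$. Its Lie algebra $\mathfrak t'$ lies in the Lie algebra $\mathfrak m$ of $Z_G(y_0,z_0,S)$.

The element $x_0$ normalizes $\mathfrak m$. Its fixed subalgebra there is $\mathfrak s$, which is central in $\mathfrak m$. By (F3), $\mathfrak m$ is abelian, so $\mathfrak m=\mathfrak t'$. Hence $1-\operatorname{Ad}x_0$ maps $\mathfrak t'$ onto the orthogonal complement of $\mathfrak s$ in $\mathfrak t'$.

The tori $T'$ and $T$ are conjugate in $Z_G(S)$, so the exponential of this complement contains $s$. Thus some $h\in T'$ satisfies $hx_0h^{-1}=sx_0$. It commutes with $y_0$, $z_0$ and $S$, so $(s,1,1)\in F$.

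Finally, $(1,s_2,s_3)\in F$ if and only if $(s_2y_0,s_3z_0)$ is conjugate to $(y_0,z_0)$ under $Z_G(x_0)=H_J$. By Proposition 4, this means $(s_2,s_3)\in\exp\pi(\mathcal L)$. Altogether
$$F=\exp\big(\pi(Q)\times\pi(\mathcal L)\big).$$

### A common fixed point

Fix $O\not\subset J$ and put $J'=J\cup O$, so that $\mathfrak s_{J'}=\mathfrak s\cap b_O^\perp$. Represent $w_O$ by an element $h\in H_{J'}$. Then $h$ normalizes $S$ and $H_J$. It preserves $\mathcal P_J$, because $w_O$ commutes with $\sigma$ and $\tau$.

Conjugation by $h$ preserves $t$ and $\delta_{J'}$. By (4), it changes $\delta_J(y_0,z_0)$ by the class of an element of $(\mathbb Rb_O)^2$. Also $hx_0h^{-1}=\exp\hat w_O(\xi_0)$, and $\hat w_O(\xi_0)-\xi_0\in\mathbb Rb_O$. By Proposition 4, after multiplying $h$ by an element of $H_J$ we have
$$h\,\mathbf x_0\,h^{-1}=\exp(\beta)\,\mathbf x_0,\qquad \beta\in(\mathbb Rb_O)^3.$$
So $h\in\mathcal N$ has linear part $r_O$ and fixes the point $\exp(\beta/2)\mathbf x_0$.

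By Proposition 6, $\mathcal N$ maps onto $W_S$. Therefore $W_S$ acts affinely on $R/F$, with quotient $X_t$. Every reflection in $W_S$ is conjugate to one of the generating reflections $r_O$, and so has a fixed point.

Choose simple reflections generating $W_S$. They have linearly independent normals $n_1,n_2,\dots$. Let $\exp(\eta_i)\mathbf x_0$, with $\eta_i\in\mathfrak s^3$, be a point of $R/F$ fixed by the $i$-th one. By linear independence there is $\eta\in\mathfrak s^3$ with $\eta-\eta_i\in(n_i^\perp)^3$ for all $i$. Then $\exp(\eta)\mathbf x_0$ is fixed by all of $W_S$. Taking this point as the origin gives
$$X_t\cong(S^3/F)/W_S.$$

### The cyclic case

It remains to put our formula into the form given in [BFM]. If $\Gamma$ is cyclic then $\tau=1$ and $\mathcal L=Q\times Q^\sigma$. So
$$S^3/F=\bar S\times\bar S\times\big(\mathfrak s/\pi(Q^\sigma)\big).$$
The last factor is $\bar S$ if $\Gamma=1$, and it is $S$ if $J=\emptyset$.

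Otherwise $\Gamma\ne1$ and the $g_O$ are not all equal. The extended diagrams give these possibilities.

| Type | The integers $g_O$ |
|---|---|
| $B_N$, $C_{2N}$ | $1,2,\dots,2$ |
| $D_{2N}$, with $N\geq3$ and $G/\Gamma$ a half-spin group | $2,2,2,4,\dots,4$ |
| $E_6$ | $3,3,6$ |
| $E_7$ | $2,2,4,4,6$ |

Only four cases have $J\ne\emptyset$ and $\dim S>0$.

- **$B_N$ with $k=2$, and $E_7$ with $k=4$.** Here $\sum b_O=0$, and all but one of the orbits outside $J$ are single nodes. So $\pi(Q^\sigma)=\pi(Q)$, and the last factor is $\bar S$.
- **$C_{2N}$ with $k=2$, and $D_{2N}$ with $k=4$.** In suitable standard coordinates $\sigma e_i=-e_{2N+1-i}$. The lattice $Q^\sigma$ has the orthogonal basis $e_i-e_{2N+1-i}$, $1\le i\le N$. The space $\mathfrak s$ is spanned by the basis vectors with $i\ne N$ in the first case, and with $i\ne1,2,N$ in the second. So $\pi(Q^\sigma)=Q\cap\mathfrak s$, and the last factor is $S$.

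Theorem A is proved. ∎

## 7. Proof of Theorem B

### The Chern–Simons invariant

We first recall the definition. A *twisted bundle* is a $G$-bundle on $\mathbb R^3$ with lifts $\gamma_i$ of the unit translations $\epsilon_i$, such that $[\gamma_i,\gamma_j]=c_{ij}$. It descends to a $G/\Gamma$-bundle on $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, together with a lift to $G$ over the coordinate circles. These are the enhanced bundles of [BFM].

Connections are required to be invariant under the $\gamma_i$. A $C$-triple corresponds to the product connection on $\mathbb R^3\times G$, with $\gamma_i(p,q)=(p+\epsilon_i,x_iq)$.

Since $G$ is 2-connected, any two twisted bundles of type $C$ are isomorphic. Given connections $\nabla_0,\nabla_1$ on them, choose an isomorphism and put
$$\mathrm{CS}(\nabla_0,\nabla_1)=\frac12\int_{[0,1]\times\mathbb T^3}\langle\Omega\wedge\Omega\rangle\in\mathbb R/\mathbb Z.$$
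Here $\Omega$ is the curvature of the connection $(1-s)\nabla_0+s\nabla_1$ on the cylinder.

Any two isomorphisms are homotopic outside a ball. So the corresponding integrals differ by the characteristic number of a $G$-bundle on the 4-sphere, which is an integer. By Stokes' theorem, CS is additive and vanishes between the ends of a smooth path of flat connections. The moves of §1 are oriented changes of basis of $\mathbb Z^3$, so they do not affect it.

*Proof of B(1).* Take a triple $(x,y,z)$ in the form (3), with $x=\exp\xi$ and stable set $J$. Let $\nabla_1$ be its flat connection, and let $\nabla_0$ be that of $(x,m,n)$. As $\xi$ varies in $A^\Gamma$, the triples $(x,m,n)$ form a smooth connected family in $X_0$. So it suffices to show that $\mathrm{CS}(\nabla_0,\nabla_1)=\pm t$, with a universal sign.

A map $h$ from the $(\epsilon_2,\epsilon_3)$-plane to $H_J$, taken to be constant in the first coordinate, is an isomorphism between the two twisted bundles if
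$$h(p+\epsilon_2)=y\,h(p)\,m^{-1},\qquad h(p+\epsilon_3)=z\,h(p)\,n^{-1}.$$
Since $H_J$ is connected, such a map exists away from the centres of the unit squares, with $h(0)=1$. Along the edges from $0$ to $\epsilon_2$ and $\epsilon_3$ it defines lifts $u,v\in\tilde H_J$ of $ym^{-1},zn^{-1}$. Around the boundary of the square it traces a loop of class
$$u\sigma(v)\,\big(v\tau(u)\big)^{-1}=D(u,v)=\exp\mu.$$
So we may assume that $h=\exp(\theta\mu)$ on a small disc $\Delta$ about the centre, with the centre removed. Here $\theta\in\mathbb R/\mathbb Z$ is the angle.

The form of the pulled-back connection $h^*\nabla_1$ is $\mu\,d\theta$ on $\Delta$. Multiply it by a cutoff function vanishing near the centre, and do the same equivariantly in the other squares. This gives a smooth connection $\nabla'$ on the bundle of $\nabla_0$. The forms of $\nabla_0$ and $\nabla'$ are both pulled back from the plane, so $\mathrm{CS}(\nabla_0,\nabla')=0$.

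Outside the solid torus $\mathbb S^1\times\Delta$, the map $h$ identifies $\nabla'$ with $\nabla_1$. It extends over the solid torus as an isomorphism of $G$-bundles, since $G$ is 2-connected. The integrand for $\mathrm{CS}(\nabla',\nabla_1)$ is then supported over the solid torus. So this number is the ordinary Chern–Simons invariant of the connection on $\mathbb S^1\times\mathbb S^2$ obtained by gluing the two restrictions along the boundary by $h$.

That connection reduces to $T$. It is the product of the flat connection on $\mathbb S^1$ defined by $\exp\xi$ and a connection on $\mathbb S^2$ of total curvature $\pm\mu$. Extend the first factor over a disc, with total curvature $\pm\xi$. Integrating $\frac12\langle\Omega\wedge\Omega\rangle$ over the product of this disc with $\mathbb S^2$ gives $\pm\langle\mu,\xi\rangle$. The signs depend only on conventions.

Finally, $\ell_a(\xi)$ is constant on orbits and vanishes for $a\in J$. By (1),
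$$\langle\mu,\xi\rangle\equiv\sum_a\mu_a\ell_a(\xi)=t\sum_ag_a\ell_a(\xi)=t\pmod{\mathbb Z}.\qquad∎$$

### Clockwise symmetry

*Proof of B(2).* Let $r$ be the number of orbits. For real $t$, let $d(t)$ be the number of orbits with $tg_O\in\mathbb Z$. By Theorem A, the components correspond to the $t\bmod\mathbb Z$ with $d(t)>0$, and $d_t=d(t)$.

The step function $\nu(t)=\sum_O\lfloor tg_O\rfloor$ jumps by $d(t)$ at $t$. So the blocks
$$B_t=\{\nu(t)-d(t)+1,\dots,\nu(t)\},\qquad d(t)>0,$$
partition $\mathbb Z$.

Suppose $d(t)>0$. By Corollary 3, the $r-d(t)$ nonzero fractional parts of the numbers $tg_O$ are symmetric under $s\mapsto1-s$. Their sum is therefore $(r-d(t))/2$, and
$$\nu(t)=gt-\frac{r-d(t)}2.$$
Hence the midpoint of $B_t$ is $gt-\frac{r-1}2$.

The map $j\mapsto\frac1g\big(j+\frac{r-1}2\big)$ thus sends $B_t$ to the set of $d(t)$ points centred at $t$ with spacing $1/g$. These sets partition $\frac{r-1}{2g}+\frac1g\mathbb Z$, compatibly with $t\mapsto t+1$. Reducing modulo $\mathbb Z$ finishes the proof. ∎
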